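\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}

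\title{The limit law of the modulus of continuity of SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic law of the modulus of continuity $\omega(\delta)$ of the SLE$_\kappa$ trace in the capacity parametrisation, for every $\kappa\ne8$. Let $\alpha$ be the optimal H\"older exponent and $\beta$ the exponent in Yuan's bound $\omega(\delta)\lesssim\delta^\alpha(\log1/\delta)^{\beta+\eps}$. We show that $\omega(\delta)$, divided by $\delta^\alpha(\log1/\delta)^{-3\beta/2}$, converges in law to a Fr\'echet variable of index $1/\beta$ times a random factor determined by the curve. The only exception occurs when $\kappa\le1$ and the time interval contains $0$, and we identify the limit there too. For $\kappa>8$ we prove the corresponding limit theorem for the derivative of the uniformising maps, maximised over time and space.
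\end{abstract}

\section{Introduction}

The Schramm--Loewner evolution \cite{Sch} is obtained by driving Loewner's equation with a Brownian motion of speed $\kappa>0$. It generates a continuous curve $\gamma$, the trace (see \cite{RS} for $\kappa\neq8$), which comes parametrised by half-plane capacity. This paper is about its modulus of continuity
\[
\omega(\delta;I)=\sup\{|\gamma(t)-\gamma(s)| : s,t\in I,\ |t-s|\le\delta\}.
\]
We assume $\kappa\ne8$ throughout, and set
\[
\eta=\sqrt{8+\kappa},\qquad
\alpha=\frac{(\eta-4)^2}{2(\eta-2)^2}=1-\frac{\kappa}{24+2\kappa-8\sqrt{8+\kappa}},\qquad
\beta=\frac{\kappa}{\eta(\eta-2)^2}.
\]
Call a compact interval $I\subseteq[0,\infty[$ of positive length \emph{admissible} if $\kappa>1$ or $0\notin I$.

Lind \cite{Lind} and Viklund and Lawler \cite{VL1} showed that $\alpha$ is the optimal H\"older exponent on such intervals; see also \cite{FT}. The closest result to ours is due to Yuan \cite[Theorem 1.3]{Yuan}. He proved a slightly sharper form of the almost sure bound
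\begin{equation}\label{eq:yuan}
\omega(\delta;I)\le C\delta^\alpha(\log1/\delta)^{\beta+\eps},
\end{equation}
and left open whether the logarithmic exponent is optimal. The optimal $\psi$-variation, and the optimal modulus in the natural parametrisation, were later found by Holden and Yuan \cite{HY}; see also \cite{Zhan} for chordal SLE in natural time. For the capacity parametrisation we know of no published lower bound on the logarithmic scale.

Our main result gives the exact order of $\omega(\delta;I)$ and its limit law. Let $(\cF_t)$ be the filtration of the driving function, and let
\[
\varphi(\delta)=\delta^{\alpha}(\log1/\delta)^{-3\beta/2}.
\]

\begin{theorem}\label{th:main}
Let $\kappa\ne8$. There is an adapted random measure $D$ on $[0,\infty[$ with the following properties. Almost surely $D$ has no atoms, and $0<D(I)<\infty$ for all admissible $I$. For disjoint admissible intervals $I_1,\dots,I_q$, numbers $x_1,\dots,x_q>0$, and every bounded $\cF_\infty$-measurable $G$,
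\[
\lim_{\delta\searrow0}\bE\Big[G\,1\{\omega(\delta;I_i)\le x_i\varphi(\delta)\text{ for all }i\}\Big]
=\bE\Big[G\exp\Big(-\sum_i x_i^{-1/\beta}D(I_i)\Big)\Big].
\]
In particular, with $\mathcal E$ a standard exponential variable independent of $\gamma$,
\[
\frac{\omega(\delta;I)}{\delta^{\alpha}(\log1/\delta)^{-3\beta/2}}\longrightarrow\Big(\frac{D(I)}{\mathcal E}\Big)^{\beta}\quad\text{in law.}
\]
\end{theorem}

Thus the true logarithmic exponent is negative. Moreover, SLE has no analogue of L\'evy's theorem for Brownian motion: the normalised modulus keeps fluctuating, and its limit contains randomness independent of the curve.

\begin{remark}
The proof includes a tail bound that is uniform in $\delta$ (Proposition \ref{pr:tail}). Applying it with $\delta=e^{-n}$ and $x=n^{\beta+\eps}$, the Borel--Cantelli lemma recovers \eqref{eq:yuan}, even with $-\beta/2$ in place of $\beta$. We do not study almost sure envelopes further.
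\end{remark}

On the remaining intervals the largest increments occur near time $0$.

\begin{theorem}\label{th:zero}
Let $\kappa\le1$ and $T>0$. Then $\omega(1;[0,\infty[)$ is almost surely finite, and $\delta^{-1/2}\omega(\delta;[0,T])$ converges to it in law.
\end{theorem}

We finally turn to the centred inverse Loewner maps $\hat f_t$. For $\kappa>8$, \cite[Theorem 1.8]{Yuan} bounds $|\hat f_t'(w)|$ by $Cv^{2\alpha-1}(\log1/v)^{\beta+\eps}$, uniformly over $t\le T$ and $\Im w=v$. The same measure $D$ gives the exact asymptotics.

\begin{theorem}\label{th:map}
Let $\kappa>8$. There is a constant $c\in{]0,\infty[}$ such that for admissible $I$, as $v\searrow0$,
\[
\frac{\sup_{t\in I}\sup_{\Im w=v}|\hat f_t'(w)|}{v^{2\alpha-1}(\log1/v)^{-3\beta/2}}\longrightarrow\Big(\frac{cD(I)}{\mathcal E}\Big)^\beta\quad\text{in law.}
\]
For every $\kappa\ne8$, the same holds for $\sup_{t\in I}|\hat f'_t(iv)|$, with another constant.
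\end{theorem}

\begin{remark}
We do not treat $\kappa=8$, where the modulus is logarithmic \cite{KMS,Yuan}. We construct $D$ as a limit of compensators. We expect it to be a renormalised limit of $|\hat f_t'(iv)|^{1/\beta}dt$ as well, but we neither prove nor use this.
\end{remark}

The factor $3/2$ and the form of the limit are familiar from branching Brownian motion \cite{Bra,LSe}, branching random walks \cite{Aid} and the planar free field \cite{BDZ}. We borrow from these works the use of barriers and of entropic repulsion. The martingale for the backward Loewner flow is due to Rohde and Schramm \cite{RS}, and the tilted measure is the one used in \cite{Law,VL1,VL2}. Counting a cluster of exceedances by its last member goes back to O'Brien \cite{OB}. Our construction of $D$ from a supermartingale resembles that of the natural parametrisation in \cite{LSh}.

The field $t\mapsto\log|\hat f_t'(iv)|$ is not Gaussian and has no exact branching structure. Two observations make up for this. First, under the tilted measure and in a suitable clock, the centred logarithmic derivative along a backward trajectory is a Brownian motion minus a non-negative function of the angle, and it can only decrease while that function is bounded. Barriers for SLE therefore become Brownian barriers at the cost of an additive constant. Second, time is ordered. To obtain a Poisson limit we then need only conditional first moments and the independence of Brownian increments. No joint estimate for the flows of two points is required.

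Section \ref{se:prelim} studies a single trajectory. In Section \ref{se:trace} we prove Theorems \ref{th:main} and \ref{th:zero}, and in Section \ref{se:map} we prove Theorem \ref{th:map}.

\subsection*{Notation}
The upper half-plane is $\bH$, and $\bR_+=[0,\infty[$. The symbols $\lesssim$, $\asymp$ and $O(1)$ hide constants that depend on $\kappa$ and on parameters that have been fixed. For $z\in\bH$ we put
\[
S(z)=\frac{\Im z}{|z|},\qquad J(z)=\operatorname{arsinh}\frac{\Re z}{\Im z},\qquad \chi(z)=\log\frac1{S(z)}+|\log\Im z|,
\]
so that $S=1/\cosh J$. We use the constants
\[
p=\frac1\beta,\quad b=1-2\alpha,\quad r=\frac{4(\eta-2)}\kappa,\quad c_0=\frac{4\eta}\kappa,\quad \mu=\frac{(\eta-2)^2}{4\eta},\quad\mu_0=\frac{\mu\alpha}2 .
\]
They satisfy $0<\alpha<1<p$ and
\begin{equation}\label{eq:const}
2p(1-\alpha)=p+pb=\eta,\qquad pb=\frac{4\eta(\eta-3)}\kappa,\qquad pb+r-2=\frac{2(\eta-2)^2}{\kappa}>0 .
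\end{equation}
In particular $b>0$ if and only if $\kappa>1$, and $r>2$ if $\kappa\le1$.

\section{Preliminaries}\label{se:prelim}

\subsection{Backward trajectories: General driving function}

Let $\xi$ be continuous, with $\xi(0)=0$, and not constant on any interval. Let $g_t$ solve $\partial_tg_t=2/(g_t-\xi(t))$ with $g_0(z)=z$, and put $\hat f_t(w)=g_t^{-1}(w+\xi(t))$. For $s\le t$ let $f_{s,t}=\hat f_s^{-1}\circ\hat f_t$. This is the map $\hat f_{t-s}$ of the driving function $\xi(s+\cdot)-\xi(s)$.

The \emph{trajectory} $\Gamma_{s,t}(w)$ is the path $Z_h=f_{t-h,t}(w)$, $0\le h\le t-s$. It solves the backward equation $dZ_h=-2Z_h^{-1}dh+d(\xi(t)-\xi(t-h))$. Hence it determines the map $f_{s,t}$, and
\begin{equation}\label{eq:apriori}
(\Im w)^2\le(\Im Z_h)^2\le(\Im w)^2+4h,\qquad|\Re Z_h|\le|\Re w|+2\sup_{[s,t]}|\xi-\xi(s)| .
\end{equation}
Let $R(z)=c_0\log(1/S(z))$. Along a trajectory we consider the additive quantities
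\[
\ell=\log\frac{\Im Z_h}{\Im w},\quad V=p\big(\log|f_{t-h,t}'(w)|-b\ell\big),\quad u=\frac{V+\eta\ell}\mu,\quad W=V+R(Z_h)-R(w).
\]
Since $\partial_h\log f'_{t-h,t}(w)=2Z_h^{-2}$, we have, with $S=S(Z_h)$,
\begin{equation}\label{eq:dyn}
d\ell=2|Z_h|^{-2}dh,\qquad dV=2p(\alpha-S^2)\,d\ell,\qquad du=\tfrac{2p}\mu(1-S^2)\,d\ell .
\end{equation}
Thus $|V|+u\lesssim\ell$. By our assumption on $\xi$, the quantity $u$ is strictly increasing. We use it as the time parameter and write $V(u),W(u),R(u)$. Without an argument, the letters $\ell,V,W,S,J,R,\chi$ denote terminal values. The terminal value of $u$ is called the \emph{length} $U$.

It follows from \eqref{eq:dyn} that
\begin{equation}\label{eq:drift}
dV\ge p\alpha\,d\ell\ge\mu_0\,du\qquad\text{while }S^2\le\alpha/2 .
\end{equation}
If the trajectory starts on the imaginary axis, we may apply this from the last time before $u$ at which $S^2\ge\alpha/2$, and obtain
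\begin{equation}\label{eq:R}
R(u)\le C+\sup_{u'\le u}\big(W(u)-W(u')-\mu_0(u-u')\big).
\end{equation}

We use two standard consequences of Koebe's distortion theorem and the Schwarz--Pick lemma. First, if $w,w'$ are at bounded hyperbolic distance, then so are $f_{s,t}(w)$ and $f_{s,t}(w')$, and the values $\ell,V,U,\chi$ of the two trajectories differ by $O(1)$. Second, the univalent maps $\Phi$ on $\bH$ with $\Phi(i)=0$, $\Phi'(i)=1$ form a compact class, on which $|\Phi(w)|+|\Phi'(w)|\le C(|w|+1/\Im w)^C$. We call $(f-f(i))/f'(i)$ the \emph{normalisation} of a univalent map $f$.

The \emph{bridge} of a trajectory is $\br(u)=W(u)-\frac uUW$. With $d(u)=1+u\wedge(U-u)$, let
\[
\sA_1=-\min_{[0,U/2]}\br,\quad \sA_2=-\min_{[U/2,U]}\br,\quad \sA=\sA_1\vee\sA_2,\quad \sT=\max_{[0,U]}\big(-\br-2\log d\big).
\]
For $N\ge0$ let
\[
e_N(u)=2\log(1+u\wedge|u-N|),\qquad \Sigma_N(\Gamma)=V+\tfrac32\log(1+U)-e_N(U)-3\chi .
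\]

\begin{lemma}\label{le:tame}
Let $\Gamma$ start on the imaginary axis, and let $\lambda\ge1$. Suppose that $\Sigma_N\le\lambda$ for every final segment of $\Gamma$ whose starting point has $S^2\ge\alpha/2$. Then
\[
\sT\lesssim\lambda+\chi+e_N(U)+|V+\tfrac32\log(1+U)| .
\]
\end{lemma}

\begin{proof}
Put $\hat V=V+\frac32\log(1+U)$ and $x=\lambda+3\chi+e_N(U)$. We have $e_N(U-u)\le e_N(U)+2\log d(u)$, and $\log(1+U-u)\ge(1-\frac uU)\log(1+U)$ by concavity. So at times with $S^2\ge\alpha/2$ the assumption gives
\[
V(u)\ge k(u):=\hat V-x-\tfrac{3u}{2U}\log(1+U)-2\log d(u).
\]
For $u'\le u$ we have $k(u)-k(u')\le2\log(1+u-u')\le C+\mu_0(u-u')$. By \eqref{eq:drift}, we get $W(u)\ge V(u)\ge k(u)-C$ for all $u$. Since $W=\hat V+R-\frac32\log(1+U)$, this yields $\sT\le x+|\hat V|+R+C$. Finally, $R\le c_0\chi$.
\end{proof}

\subsection{Backward trajectories: Brownian driving function}

From now on $\xi/\sqrt\kappa$ is a standard Brownian motion. We use the following facts from \cite{RS}. The map $(t,v)\mapsto\hat f_t(iv)$ extends continuously to $v=0$, where it equals $\gamma(t)$. For $\kappa\le4$ we have $\gamma(t)\in\bH$ for all $t>0$. For $\kappa>8$ the trace is space-filling and transient, so it covers each bounded subset of $\bH$ in finite time.

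For fixed $t$, the trajectory $\Gamma_{0,t}(i)$ has the law of the solution of $dZ=-2Z^{-1}dh+d\xi$, $Z_0=i$, stopped at time $t$. This solution is determined by $J$ as a function of $\ell$. Let $\bQ$ be the law under which
\[
dJ=-\tfrac14(\eta-4)^2\tanh J\,d\ell+\sqrt{\kappa/2}\,d\hat B_\ell,\qquad J_0=0,
\]
with $\hat B$ a standard Brownian motion. Let $\bn$ be the measure on trajectories obtained by stopping the $\bQ$-path at a value of $\ell$ chosen according to Lebesgue measure.

\begin{lemma}\label{le:tilt}
For $v>0$ and every functional $F\ge0$,
\begin{equation}\label{eq:mto}
v^{-2}\int_0^\infty\bE F(\Gamma_{0,t}(iv))\,dt=\tfrac12\int S^{r-2}e^{-V}F(v\Gamma)\,\bn(d\Gamma),
\end{equation}
where $v\Gamma$ denotes Brownian rescaling. Under $\bQ$, the process $(W(u))_{u\ge0}$ is a standard Brownian motion in the filtration of the trajectory, $d\ell=\frac\mu{2p}(1-S^2)^{-1}du$, and
\begin{equation}\label{eq:sde}
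dR=dW+\mathfrak g(R)\,du,\qquad \mathfrak g(y)=\mu\Big(\frac{1-\alpha}{1-e^{-2y/c_0}}-1\Big).
\end{equation}
\end{lemma}

\begin{proof}
By scaling let $v=1$. Under $\bP$, It\^o's formula gives $dJ=-\frac{\eta^2}4\tanh J\,d\ell+\sqrt{\kappa/2}\,d\hat B$, and so
\[
d\log\cosh J=\big(\tfrac\kappa4S^2-\tfrac{\eta^2}4(1-S^2)\big)d\ell+\sqrt{\kappa/2}\,\tanh J\,d\hat B .
\]
The drift of $r\log\cosh J+2\ell+V$ is affine in $S^2$. It equals $0$ at $S=1$ and $-r^2\kappa/4$ at $S=0$. Hence $S^{-r}e^{2\ell+V}$ is the stochastic exponential of $r\sqrt{\kappa/2}\int\tanh J\,d\hat B$, and it is a martingale. Since $\eta^2-2r\kappa=(\eta-4)^2$, it is the density of $\bQ$ by Girsanov's theorem. Together with $dh=\frac12e^{2\ell}S^{-2}d\ell$ this gives \eqref{eq:mto}.

Under $\bQ$ the drift of $R=c_0\log\cosh J$ is $-2p(\alpha-S^2)$. So $W=V+R$ is a local martingale with quadratic variation $\frac12c_0^2\kappa\int(1-S^2)d\ell=u$. If $u$ stayed bounded, then $W$ would converge and $R=W-\mu u+\eta\ell\to\infty$. This would force $u\to\infty$ by \eqref{eq:dyn}, a contradiction. Thus $W(u)$ is a Brownian motion. The remaining identities follow from \eqref{eq:dyn}, because $J$ spends no time at $0$.
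\end{proof}

\subsection{Brownian bridges}

Let $\bQ_{U,y}$ be the law of the trajectory of length $U$ conditioned on $W=y$, and let $\bQ^a_{U,y}=\bQ_{U,y}(\,\cdot\mid\sA\le a)$. We will always integrate over $y$, so null sets of $y$ are ignored. Under $\bQ_{U,y}$ the process $\br$ is a standard Brownian bridge, and $\bQ_{U,y}(\sA\le a)=1-e^{-2a^2/U}$. We write $q_U$ for the centred Gaussian density of variance $U$.

\begin{lemma}\label{le:ballot}
For $x,U\ge1$ and $a\ge x+1$,
\[
\bQ_{U,y}(\sT\le x,\ \sA\ge a)\lesssim U^{-1}a^2e^{-(a-x)/4},\qquad \bQ_{U,y}(\sT\le x)\lesssim x^2/U .
\]
\end{lemma}

\begin{proof}
By \cite[Proposition 2.8.15]{KS}, the depth $\sA$ and the time of the minimum have joint density
\[
\sqrt{2U/\pi}\;a^2(u(U-u))^{-3/2}e^{-a^2U/(2u(U-u))}\lesssim U^{-1}a^2\,(u\wedge(U-u))^{-3/2}.
\]
If $\sT\le x$ and $\sA=a\ge x+1$, that time satisfies $u\wedge(U-u)\gtrsim e^{(a-x)/2}$. Integrating gives the first bound. The second follows by taking $a=x+1$.
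\end{proof}

\begin{lemma}\label{le:one}
Uniformly in $x\ge1$, integers $j\ge0$, $y\in\bR$ and $\eps\in{]0,\infty]}$,
\[
\bn\big(\sT\le x,\ R\le x,\ U\in[j,j+1],\ V\in[y,y+1],\ |J|\le\eps\big)\lesssim(1\wedge\eps)\,x^3(1+j)^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first length at which the $\bQ$-path satisfies all the conditions. They confine $\ell=(\mu U-V)/\eta$ to an interval of bounded length. Since $J$ has bounded drift, its expected occupation time of $[-\eps,\eps]$ in such an interval after $\tau$ is $O(1\wedge\eps)$. It remains to show $\bQ(\tau<\infty)\lesssim x^3j^{-3/2}$ for $j\ge1$.

Given $\tau<\infty$, with probability bounded below $W$ stays within $1$ of $W(\tau)$ on $[\tau,j+1]$. Then $y'=W(j+1)$ lies in $[y-1,y+x+2]$. Comparing the two chords, the trajectory of length $j+1$ has $\sT\le x+2+|y'|/j$. By Lemma \ref{le:ballot},
\[
\bQ(\tau<\infty)\lesssim\int_{y-1}^{y+x+2}q_{j+1}(y')\,\frac{(x+|y'|/j)^2}{j}\,dy'\lesssim x^3j^{-3/2}.\qedhere
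\]
\end{proof}

Call a trajectory \emph{$m$-regular} if for all $u\in[0,U]$
\[
d(u)^{1/7}-m\le\br(u)\le d(u)+m\qquad\text{and}\qquad R(u)\le d(u)^{1/8}+m .
\]

\begin{lemma}\label{le:reg}
Fix $a>0$. Uniformly in $U\ge1$ and $|y|\le\mu_0U/2$, the means of $R(u)$, $u\le U$, under $\bQ^a_{U,y}$ are bounded, and $\bQ^a_{U,y}(m\text{-regular})\to1$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The process $a+\br$ is a three-dimensional Bessel bridge from $a$ to $a$. It can be written as $|X|$, where $X$ is a mixture of Brownian bridges in $\bR^3$ between points of norm $a$. The upper bound on $\br$ follows from Gaussian tails. Since $|\br(u)-\br(u')|\le|X(u)-X(u')|$, inequality \eqref{eq:R} shows that the maximum of $R$ over any unit interval has a uniform exponential tail. This gives both claims about $R$.

The probability that $|X|\le a+2d(k)^{1/7}$ somewhere on $[k,k+1]$ is $O(d(k)^{3/7-3/2})$. Indeed, $X(k)$ has density $O(d(k)^{-3/2})$ away from the ends, and the oscillation on $[k,k+1]$ has Gaussian tails. This bound is summable in $k$. Within bounded distance of the ends we use $\br\ge-a$.
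\end{proof}

The two ends of a long conditioned trajectory are asymptotically independent.

\begin{proposition}\label{pr:ends}
Fix $a>0$, and let $U\to\infty$ with $y=O(\log U)$. Let $f$ be the map determined by the trajectory and $\Phi$ its normalisation. Under $\bQ^a_{U,y}$ the following hold.
\begin{enumerate}
\item[(i)] The normalisation of $F\circ f$ differs from $\Phi$ by $o(1)$ in probability, locally uniformly on $\bH$ and uniformly over univalent maps $F$ on $\bH$.
\item[(ii)] The pair $((\Phi,\sA_1),(R,\sA_2))$ converges in law to a product measure $\nu_1^a\otimes\nu_2^a$ that depends only on $a$.
\item[(iii)] For $a'\ge a$, the measures $a\nu_1^a$ and $a'\nu_1^{a'}$ agree on $\{\sA_1<a\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\check W(u)=W(U-u)-W(U)$ and fix $j$. Under $\bQ$, the initial segment of length $j$ and $\check W|_{[0,j]}$ are independent. Their law under $\bQ^a_{U,y}$ has relative density
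\[
\frac{q_{U-2j}(y-W(j)+\check W(j))}{q_U(y)}\cdot\frac{1-e^{-2(a+\br(j))(a+\br(U-j))/(U-2j)}}{1-e^{-2a^2/U}}\cdot1\{\br\ge-a\text{ on both pieces}\}.
\]
This converges almost surely to
\begin{equation}\label{eq:dens}
\frac{a+W(j)}a1\Big\{\min_{[0,j]}W\ge-a\Big\}\cdot\frac{a+\check W(j)}a1\Big\{\min_{[0,j]}\check W\ge-a\Big\},
\end{equation}
which is a probability density. By Scheff\'e's lemma the two pieces converge in total variation to independent limits. For (ii) it now suffices to approximate $(\Phi,\sA_1)$ by a function of the first piece and $(R,\sA_2)$ by a function of the second, with errors that vanish in probability as $U\to\infty$ and then $j\to\infty$. The limit laws of the approximations then form a Cauchy sequence of product measures.

By Lemma \ref{le:reg}, $\sA_1$ and $\sA_2$ are approximated by $-\min_{[0,j]}W$ and $-\min_{[0,j]}\check W$.

Let $f_j$ be the map of the initial segment, with normalisation $\Phi_j$. Then $F\circ f=\tilde F\circ f_j$ with $\tilde F$ univalent on $\bH$. Put $\eps_j=|f_j'(i)|/\Im f_j(i)$. Koebe's theorem for $\tilde F$ on the disc of radius $\Im f_j(i)$ about $f_j(i)$ shows that the normalisation of $F\circ f$ is $\Phi_j+O(\eps_j)$ on compact sets. By \eqref{eq:dyn},
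\[
p\log\eps_j=V(j)-2p\alpha\,\ell(j)\le W(j)-\alpha\mu j .
\]
Under \eqref{eq:dens}, $W(j)$ is of order $\sqrt j$, so $\eps_j\to0$ in probability. This approximates $\Phi$ and proves (i).

The function $\mathfrak g$ in \eqref{eq:sde} is decreasing. So for given $W$ the distance between two solutions cannot grow, and solutions are unique and ordered. Let $\tilde R$ be the solution started from $0$ at time $U-j$. It exists almost surely by absolute continuity, and it is a function of $\check W|_{[0,j]}$. Since $\mathfrak g$ is convex and $|\mathfrak g'(y)|\ge ce^{-2y/c_0}$, Gr\"onwall's and Jensen's inequalities give
\[
0\le R(U)-\tilde R(U)\le R(U-j)\exp\Big(-cj\exp\Big(-\frac2{c_0j}\int_{U-j}^UR(u)\,du\Big)\Big).
\]
The right side tends to $0$ in probability by Lemma \ref{le:reg}. This proves (ii).

For (iii), multiply the first factor of \eqref{eq:dens} by $a$, and do the same for $a'$. On $\{\min_{[0,j]}W\ge-a\}$ the results differ by $a'-a$, and the $\bQ$-probability of this event tends to $0$.
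\end{proof}

\section{Regularity of the trace}\label{se:trace}

\subsection{Warmup: A barrier for all trajectories}

Let $X_N$ be the supremum of $\Sigma_N(\Gamma_{0,t}(ie^k))$ over all $t\ge0$ and all integers $k$.

\begin{proposition}\label{pr:barrier}
We have $\bP(X_N>\lambda)\lesssim\lambda^3e^{-\lambda}$, uniformly in $N\ge0$ and $\lambda\ge1$.
\end{proposition}

\begin{proof}
It suffices to consider $k\ge k_0$, with constants independent of $k_0$. The maximum over these $k$ is continuous in $t$, because $\Sigma_N\to-\infty$ as $k\to\infty$, locally uniformly in $t$. Let $\tau$ be the first time at which it equals $\lambda$, and let $k$ attain it.

Given $\cF_\tau$ and $\tau<\infty$, with probability bounded below we have $|\xi-\xi(\tau)|\le e^k$ on $[\tau,\tau+e^{2k}]$. Let $t$ be in this interval. By \eqref{eq:apriori}, the trajectory $\Gamma=\Gamma_{0,t}(ie^k)$ stays at bounded hyperbolic distance from $ie^k$ for $h\le t-\tau$. Hence $\Sigma_N(\Gamma)=\lambda+O(1)$. Every later point of $\Gamma$ with $S^2\ge\alpha/2$ is at bounded distance from some $ie^{k'}$ with $k'\ge k$. So Lemma \ref{le:tame} applies with $\lambda+C$, and $\Gamma$ belongs to
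\[
\mathcal B=\big\{|\Sigma_N-\lambda|\le C,\ \sT\le C(\lambda+\chi+e_N(U))\big\}.
\]
Consequently
\[
\bP(\tau<\infty)\lesssim\sum_ke^{-2k}\int_0^\infty\bP(\Gamma_{0,t}(ie^k)\in\mathcal B)\,dt .
\]
Split $\mathcal B$ according to $\chi\in[n,n+1]$ and $U\in[j,j+1]$. On each part $V$ and $\ell$ are determined up to $O(1)$. Since $|k+\ell|\le\chi$, only $O(1+n)$ values of $k$ occur. The weight in \eqref{eq:mto} is $S^{r-2}e^{-V}\lesssim e^{-\lambda-n-e_N(j)}(1+j)^{3/2}$. By Lemma \ref{le:one},
\[
\bP(\tau<\infty)\lesssim e^{-\lambda}\sum_{n,j\ge0}(1+n)\,e^{-n-e_N(j)}(\lambda+n+e_N(j))^3\lesssim\lambda^3e^{-\lambda}.\qedhere
\]
\end{proof}

\subsection{Setup}

For $v\in{]0,1]}$ define $N=N(v)$ and $\rho_v$ by
\[
\mu N+\tfrac32\log(1+N)=\eta\log(1/v),\qquad\rho_v=v^{2\alpha}(1+N)^{-3\beta/2}.
\]
Then $\rho_v/\varphi(v^2)$ converges to a positive constant, and $\rho_{ve^{-k}}\le e^{-2\alpha k}\rho_v$ for $k\ge0$.

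To each time $t$ we attach the trajectory $\Gamma_{0,t}(iv)$, with all its functionals, and its endpoint $z_t=\hat f_t(iv)$. We also attach the \emph{height} $H=p\log(v|\hat f_t'(iv)|/\rho_v)$. By \eqref{eq:const},
\begin{equation}\label{eq:H}
V=H-pb\log\Im z_t-\tfrac32\log(1+N),\qquad\mu(U-N)=H+p\log\Im z_t .
\end{equation}
Call $t$ \emph{$\lambda$-tame} if $\sT\le C_0(\lambda+\chi+|H|)$. By Lemma \ref{le:tame}, \eqref{eq:H} and distortion, we can choose $C_0$ so that all times are $\lambda$-tame on the event $\{X_N\le\lambda\}$, for every $\lambda\geq1$.

We first prove limit theorems for the \emph{local statistics}
\[
\Delta^K_v(t)=\sup_{0\le h\le Kv^2}|z_{t+h}-z_t|,\qquad\nabla^K_v(t)=v\sup_{|y|\le Kv}|\hat f_t'(y+iv)|,\qquad K\ge0 .
\]
Let $\Delta_v$ stand for any one of them. Let $\Phi_t$ be the normalisation of $\hat f_t(v\,\cdot)$, and let $\xi^t(h)=v^{-1}(\xi(t+v^2h)-\xi(t))$. For $L\ge2$, the identity $\hat f_{t+h}=\hat f_t\circ f_{t,t+h}$ gives
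\begin{equation}\label{eq:Xi}
\sup_{[t,t+v^2]}\Delta_v=\rho_ve^{H/p}\,\Xi_0(\Phi_t,\xi^t),\qquad\sup_{[t+v^2,t+Lv^2]}\Delta_v=\rho_ve^{H/p}\,\Xi_1(\Phi_t,\xi^t).
\end{equation}
The functions $\Xi_0,\Xi_1$ do not depend on $v$ or $t$. They are continuous in $\Phi$, and invariant under reflecting both arguments in the imaginary axis. By \eqref{eq:apriori} and distortion,
\[
\Xi_0\le\Theta_t:=C\Big(1+\sup_{[0,K+1]}|\xi^t|\Big)^C .
\]
The variable $\Theta_t$ is independent of $\cF_t$ and has all moments.

For a level $x>0$, an \emph{exceedance} is a time with $\Delta_v>x\rho_v$. Let $E_t$ be the event that $[t,t+v^2]$ contains one, and let
\[
\cM_v(dt)=v^{-2}1_{E_t}\,dt .
\]
An exceedance at $t\ge v^2$ forces $\cM_v[t-v^2,t]=1$. An exceedance at $t\le v^2$ forces $E_0$, and
\begin{equation}\label{eq:E0}
\bP(E_0)\le\bP(v\Theta_0>x\rho_v)\lesssim x^{-p}(v/\rho_v)^p .
\end{equation}
For $\kappa>1$ this tends to $0$ with $v$.

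To localise in space, let
\[
\cO_M=\{z\in\bH:S(z)^{r-2}(\Im z)^{pb}\le M(1+\chi(z))^{-8}\}.
\]
Each compact subset of $\bH$ lies in some $\cO_M$. By \eqref{eq:const}, so does each bounded subset if $\kappa>1$, and so does the strip $\{1\le\Im z\le e\}$ if $\kappa\le1$. For admissible $I$, fix an admissible neighbourhood $I'$ of $I$ in $\bR_+$. Let $\Omega_M$ be the event that $\hat f_t(iv)\in\cO_M$ for all $t\in I'$ and $v\in{]0,1]}$. Then $\bP(\Omega_M)\to1$ as $M\to\infty$.

\subsection{Upper tails}

Let $\mathcal C_{n,y}$ be the set of $\lambda$-tame times with $z_t\in\cO_M$, $\chi\in[n,n+1]$ and $H\in[y,y+1]$. We claim that, for fixed $M$ and $K$,
\begin{equation}\label{eq:cell}
\bE\,\cM_v(\mathcal C_{n,y})\lesssim(1+n)^{-2}(\lambda+|y|)^5\,e^{-y}\,(1\wedge x^{-2p}e^{2y}).
\end{equation}
The last factor bounds $\bP(E_t\mid\cF_t)$, by Markov's inequality for $\Theta_t^{2p}$. By \eqref{eq:H}, the weight in \eqref{eq:mto} is at most $M(1+n)^{-8}e^{-y}(1+N)^{3/2}$. Moreover $(U,V)$ lies in one of $O(1+n)$ unit squares, on which $(1+N)/(1+U)\lesssim1+n+|y|$. Now \eqref{eq:cell} follows from Lemma \ref{le:one}. Summing over $n$ and $y$ gives
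\begin{equation}\label{eq:sum}
\bE\,\cM_v\{t\ \lambda\text{-tame}:z_t\in\cO_M\}\lesssim x^{-p}(\lambda+|\log x|)^5 .
\end{equation}

\begin{proposition}\label{pr:tail}
Let $I$ be admissible, and let $Y$ be one of $\sup_I\Delta_v$, $\sup_{t\in I}|\gamma(t)-z_t|$ and $\omega(v^2;I)$. For fixed $M$, uniformly in small $v$ and $x\ge e$,
\[
\bP(\Omega_M,\ Y>x\rho_v)\lesssim x^{-p}(\log x)^5 .
\]
\end{proposition}

\begin{proof}
For $\sup_I\Delta_v$, combine Proposition \ref{pr:barrier} with $\lambda=p\log x$, \eqref{eq:sum} and Markov's inequality. If $0\in I$, use also \eqref{eq:E0}. Next, Koebe's theorem gives $|\gamma(t)-z_t|\lesssim\sum_{k\ge0}\nabla^0_{ve^{-k}}(t)$. We apply the first case to the $k$-th term at level $xe^{\alpha k}$ and sum over $k$. Finally, $\omega(v^2;I)\le\sup_I\Delta^1_v+2\sup_{t\in I}|\gamma(t)-z_t|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zero}]
By scaling, $\delta^{-1/2}\omega(\delta;[0,T])$ has the law of $\omega(1;[0,T/\delta])$, which increases to $\omega(1;\bR_+)$. We must show that this limit is finite.

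Let $x\ge e$. If $\sup_{\bR_+}\Delta_1>x$, then $E_0$ holds or $\cM_1(\bR_+)\ge1$. Split $\cM_1$ according to $\Im z_t\in[e^n,e^{n+1}]$, $n\ge0$. After scaling by $v=e^{-n}$, the $n$-th part becomes $\cM_v\{t:1\le\Im z_t\le e\}$ at level $xv/\rho_v$. Since $b\le0$, this level is at least $x_n=x(1+N(e^{-n}))^{3\beta/2}$. Apply Proposition \ref{pr:barrier} and \eqref{eq:sum} with $\lambda=p\log x_n$ for each $n$. As $1+N(e^{-n})\asymp1+n$, we get
\[
\bP\Big(\sup_{\bR_+}\Delta_1>x\Big)\lesssim\sum_nx_n^{-p}(\log x_n)^5\lesssim x^{-p}(\log x)^5 .
\]
Hence $\sup_{\bR_+}\Delta_1^1$ is finite and, as $p>1$, $\sup_{t\ge0}|\hat f_t'(i)|$ is integrable. By scaling,
\[
\bE\sup_{t\ge0}|\gamma(t)-\hat f_t(i)|\le\int_0^1\bE\sup_{t\ge0}|\hat f_t'(iv)|\,dv=\bE\sup_{t\ge0}|\hat f_t'(i)|<\infty.\qedhere
\]
\end{proof}

\subsection{Good times}

Call $t$ \emph{$m$-good} if its trajectory is $m$-regular, $\chi\le m$ and $|H|\le m$. This event belongs to $\cF_t$. Let $\cG_v(dt)=v^{-2}1\{t\text{ is }m\text{-good}\}\,dt$. We show that nearly all exceedances come from good times, and that good times are close together only on the scale $v^2$.

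\begin{lemma}\label{le:good}
Fix $x,a>0$ and an admissible $I$. As $v\to0$ and then $m\to\infty$,
\begin{gather*}
\cM_v\{t\in I\text{ not }m\text{-good}\}\to0\text{ in probability},\\
\bE\,\cM_v\{t\text{ not }m\text{-good}:\sA\le a,\ \chi\le a\}\to0 .
\end{gather*}
Moreover $\liminf_{v\to0}\bE\,\cG_v(\bR_+)>0$ for large $m$.
\end{lemma}

\begin{proof}
By Proposition \ref{pr:barrier}, $\bP(\Omega_M)\to1$ and the summability of \eqref{eq:cell}, both limits reduce to the following claim. For fixed $k$, the quantity
\[
v^{-2}\int_0^\infty\bP(\chi,|H|,\sT\le k,\ \text{not }m\text{-regular})\,dt
\]
tends to $0$. On this event $U=N+O(1)$, $W=-\frac32\log N+O(1)$, and the weight in \eqref{eq:mto} is $O(N^{3/2})$. By Lemma \ref{le:one} the part with $|J|\le\eps$ contributes $O(\eps)$. On the rest $d\ell\le C_\eps\,dU$, and $q_U\lesssim N^{-1/2}$. So for any $a'$ the rest contributes at most
\[
C_\eps\sup_{U,y}\Big(N\,\bQ_{U,y}(\sT\le k,\ \sA>a')+a'^2\,\bQ^{a'}_{U,y}(\text{not }m\text{-regular})\Big),
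\]
where $(U,y)$ runs over the range just found. Choose first $\eps$, then $a'$ by Lemma \ref{le:ballot}, and then $m$ by Lemma \ref{le:reg}.

For the last statement consider the $m_0$-regular trajectories with $\sA\le1$, $U\in[N,N+1]$ and $W+\frac32\log(1+N)\in[0,1]$. As $d\ell\gtrsim dU$, Lemma \ref{le:reg} shows that their $\bn$-measure is $\gtrsim N^{-3/2}$ for large $m_0$. By \eqref{eq:H} they have bounded $\chi$ and $H$, and their weight in \eqref{eq:mto} is $\gtrsim N^{3/2}$.
\end{proof}

\begin{lemma}\label{le:key}
Fix $m$. There is $C=C_m$ such that the following hold for small $v$ and all $s\ge0$.
\begin{enumerate}
\item[(i)] If $t$ is $m$-good, then $1/C\le t\le C$. If also $s\le t$, then $Z=f_{s,t}(iv)$ satisfies $|Z|^2+(t-s)\le C\Im Z$.
\item[(ii)] $\bE[\cG_v[s,\infty[\ \mid\cF_s]\le C$.
\item[(iii)] For $\eps>0$ there are $L_0,h_0>0$, depending only on $m$ and $\eps$, such that
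\[\bE\big[\cG_v[s+L_0v^2,s+h_0]\mid\cF_s\big]\le\eps.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be $m$-good, and let $u$ be the length of the initial segment $\Gamma'=\Gamma_{s,t}(iv)$.

(i) By \eqref{eq:dyn} we have $\Im Z\le Ce^{-c(U-u)}$, while $R(u)\le(1+U-u)^{1/8}+m$. Hence $|Z|^2/\Im Z=S(Z)^{-2}\Im Z\le C$. Therefore $dh=\frac12|Z|^2d\ell\le C\,d\Im Z$, which gives the upper bounds. The lower bound on $t$ follows from $\chi\le m$ and \eqref{eq:apriori}.

(ii) Put $\zeta=\frac3{2N}\log(1+N)$. By \eqref{eq:H}, we have $U=N+O(1)$ and $\br(u')=W(u')+\zeta u'+O(1)$ for all $u'\le U$. Suppose $u\in[j,j+1]$, and let $d_j=1+j\wedge|N-j|$. The bridge of $\Gamma'$ is $\br(u')-\frac{u'}u\br(u)$. So regularity implies that $\Gamma'$ has
\[
\sT\le d_j+C,\qquad R\le d_j^{1/8}+C,\qquad d_j^{1/7}-d_j^{1/8}-C\le V+\zeta j\le d_j+C .
\]
These conditions involve only $\Gamma'$, which is independent of $\cF_s$. By concavity $e^{\zeta j}\lesssim(1+j)^{3/2}$ for $j\le N+C$. By \eqref{eq:mto} and Lemma \ref{le:one}, the times with $u\in[j,j+1]$ therefore contribute at most
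\begin{equation}\label{eq:dj}
C\,d_j^4\exp\big(Cd_j^{1/8}-d_j^{1/7}\big)
\end{equation}
to the conditional expectation. The sum over $j$ is bounded uniformly in $N$.

(iii) By \eqref{eq:dj}, there is $k$ such that the times with $k\le u\le U-k$ contribute at most $\eps$. If $u\le k$, then $R$ and $\eta\ell=\mu u-W+R$ are bounded along $\Gamma'$, so $t-s=\frac12\int|Z|^2d\ell< L_0v^2$. If $u\ge U-k$, then $V(u)-V\le W(u)-W+R\le C_k$ by regularity. So $\ell-\ell(u)$ is bounded, $\Im Z$ is bounded below, and $t-s>h_0$ by \eqref{eq:apriori}.
\end{proof}

Conditioning at the earlier of two times, we deduce from (ii) that
\begin{equation}\label{eq:L2}
\bE\,\cG_v(\bR_+)^2\le2C_m\,\bE\,\cG_v(\bR_+)\le2C_m^2 .
\end{equation}
Applying (iii) slightly before $s$, or (i) if $s=0$, we get for each $s\ge0$
\begin{equation}\label{eq:fixed}
\lim_{h\to0}\limsup_{v\to0}\bE\,\cG_v[s-h,s+h]=0 .
\end{equation}

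\begin{corollary}\label{co:lower}
For admissible $I$, both $\rho_v/\sup_I\nabla_v^0$ and $\rho_v/\omega(v^2;I)$ are tight as $v\to0$.
\end{corollary}

\begin{proof}
By Lemma \ref{le:good} and \eqref{eq:L2}, there are $m$ and $c_1>0$ such that for small $v$ an $m$-good time exists with probability at least $c_1$. Choose $k$ disjoint subintervals $[s_j,s_j+C_m\eps^2]$ of $I$. By scaling, the following happens independently in each of them with probability at least $c_1$. There is a time $t$ with $\chi(f_{s_j,t}(iv)/\eps)\le m$ and $v|f_{s_j,t}'(iv)|\ge c_\eps\rho_v$. Each $|\hat f_{s_j}'|$ has a positive minimum on the compact set $\{w:\chi(w/\eps)\le m\}$. By the chain rule,
\[
\lim_{x\to0}\limsup_{v\to0}\bP\Big(\sup_I\nabla^0_v\le x\rho_v\Big)\le(1-c_1)^k,
\]
and $k$ is arbitrary.

Now let $\tau$ be the first time in the left half of $I$ with $\nabla^0_v\ge x\rho_v$. Then $\gamma(\tau+v^2\cdot)=\hat f_\tau(v\tilde\gamma)$ for an independent trace $\tilde\gamma$. The set $\tilde\gamma[0,1]$ contains two distinct points $w_1,w_2\in\bH$. Hence $\omega(v^2;I)\ge x\rho_v\inf_\Phi|\Phi(w_1)-\Phi(w_2)|$. The infimum over normalised univalent maps is positive by compactness, and its law does not depend on $v$.
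\end{proof}

\subsection{The compensator}

Let $E_t^*$ be the event that there is an exceedance in $[t,t+v^2]$ but none in $[t+v^2,t+Lv^2]$. By \eqref{eq:Xi}, $E_t^*=\{e^H\Xi_0^p>x^p\ge e^H\Xi_1^p\}$. With $\theta_a(y)=(a-y)_+\wedge1$, define
\[
\cN_v(dt)=v^{-2}\,\theta_a(\sA_1)\theta_a(\sA_2)\theta_a(\chi)\,1_{E_t^*}\,dt .
\]
Without the three weights, this measure would give mass one to each cluster of exceedances. By \eqref{eq:sum}, $\bE\,\cN_v(\bR_+)$ is bounded in $v$. Put
\[
c_{a,L}(\Delta)=a\,\bE\big[\theta_a(\sA_1)\,(\Xi_0(\Phi,\xi)^p-\Xi_1(\Phi,\xi)^p)_+\big]<\infty,
\]
where $(\Phi,\sA_1)$ has law $\nu_1^a$ and is independent of $\xi$. This constant is non-increasing in $L$.

\begin{proposition}\label{pr:mean}
For $a>0$ and $s\ge0$ there is a random variable $\Psi_s^a$, not depending on $x$, $L$ or the statistic $\Delta$, such that
\[
\bE[\cN_v[s,\infty[\ \mid\cF_s]\longrightarrow x^{-p}c_{a,L}(\Delta)\,\Psi^a_s\quad\text{in }L^1\text{ as }v\to0 .
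\]
\end{proposition}

\begin{proof}
For $t\ge s$ cut the trajectory of $t$ into $\Gamma'=\Gamma_{s,t}(iv)$, with endpoint $w$, and $\Gamma''=\Gamma_{0,s}(w)$. We mark their functionals with one and two primes. The height $H'$ of $\Gamma'$ satisfies $H=H'+p\log|\hat f_s'(w)|$, and \eqref{eq:H} holds for $\Gamma'$ with $w$ in place of $z_t$.

\textbf{Step 1.} We insert into $\cN_v$ the factor $\phi(w)1\{|H|\le m\}$, where $\phi$ is continuous with values in $[0,1]$ and compact support in $\bH\setminus i\bR$.

When $w$ is in a compact subset of $\bH$ and $\chi\le a$, the value $\ell''$ is bounded by a deterministic constant. Hence so are $U''$, $W''(\cdot)$ and $\log|\hat f_s'(w)|$. It follows that $U'-N$ and $W'+\frac32\log(1+N)$ are bounded. Furthermore
\begin{equation}\label{eq:concat}
\br(u)=\br'(u)+\frac u{U'}\br(U')\quad(u\le U'),\qquad\br(U'+u)=W''(u)-W''+o(1)\quad(u\le U'').
\end{equation}
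So $\sA\le a$ implies $\sA'\le a'$, for a constant $a'\ge a$ depending only on $a$ and $\phi$.

Condition on $\cF_s$, which is independent of $\Gamma'$ and $\xi^t$. By Lemma \ref{le:tilt}, the conditional expectation equals
\begin{multline*}
\frac\mu{4p}\iint dU'dy\;q_{U'}(y)\big(1-e^{-2a'^2/U'}\big)(1+N)^{3/2}\\
\times\bQ^{a'}_{U',y}\Big[\psi(w)\,\theta_a(\sA_1)\theta_a(\sA_2)\,e^{-H}1\{|H|\le m\}1_{E^*_t}\Big].
\end{multline*}
Here $\Gamma'$ is rescaled by $v$, the independent $\xi^t$ is also averaged, and
\[
\psi(w)=\phi(w)\,\theta_a(\chi(\hat f_s(w)))\,\frac{S(w)^{r-2}}{1-S(w)^2}\,(\Im w)^{pb}|\hat f_s'(w)|^p .
\]
The integration runs over a translate of a fixed bounded set, and the integrand is bounded by a deterministic constant. The integrand in the first line converges to $2a'^2/\sqrt{2\pi}$.

By \eqref{eq:concat} and Lemma \ref{le:reg}, up to errors that vanish in probability,
\[
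\sA_1=\sA_1',\qquad\sA_2=W''+\max\Big(\sA_2',-\min_{[0,U'']}W''(\cdot)\Big).
\]
The second expression is a continuous function of $(\sA_2',w)$. By Proposition \ref{pr:ends}(i), we may compute $\Xi_0,\Xi_1$ from the normalised map of $\Gamma'$ instead of $\Phi_t$, again with vanishing error. Reflecting both $\Gamma'$ and $\xi^t$ then shows that the sign of $\Re w$ is uniform and independent of $(\Xi_0,\Xi_1,\sA_1',\sA_2',R')$. By Proposition \ref{pr:ends}(ii), this vector converges in law. In the limit $(\Xi_0,\Xi_1,\sA'_1)$ is independent of $(R',\sA_2')$, and the law does not depend on the integration variables.

For fixed $R'$ and sign, \eqref{eq:H} shows that $(U'-N,\,y+\frac32\log(1+N))\mapsto(\log\Im w,H)$ is a change of variables with constant Jacobian, not depending on $v$. In the limit $H$ is thus integrated against Lebesgue measure, so the discontinuities of the indicators form a null set. The conditional expectation therefore converges boundedly to $c_m\Psi_s^{a,\phi}$, where
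\begin{align*}
c_m&=a'\,\bE\Big[\theta_a(\sA_1')\int_{-m}^me^{-H}1\{e^H\Xi_0^p>x^p\ge e^H\Xi_1^p\}\,dH\Big],\\
\Psi_s^{a,\phi}&=\mathrm{const}\cdot a'\int_0^\infty\frac{d\Im w}{\Im w}\int\psi(w)\,\theta_a(\sA_2)\,d\nu_2^{a'} .
\end{align*}
The first line uses the law $\nu_1^{a'}$, and the second is also averaged over the sign. By Proposition \ref{pr:ends}(iii) we may replace $a'$ by $a$ in $c_m$. Hence $c_m\to x^{-p}c_{a,L}(\Delta)$ as $m\to\infty$. The variable $\Psi_s^{a,\phi}$ does not depend on $m,x,L,\Delta$.

\textbf{Step 2.} We show that the inserted factor removes arbitrarily little expected mass, uniformly in small $v$. By Lemma \ref{le:good} we may restrict to $m$-good times, which have $|H|\le m$. By \eqref{eq:fixed} we may discard $t\le s+h$. By Lemma \ref{le:key}(i), $w$ then lies in a compact subset of $\bH$. The bounds on $\Gamma'$ at the start of Step 1 used only this compactness. So \eqref{eq:mto} and Lemma \ref{le:one} show that the times with $|J(w)|\le\eps$ contribute $O(\eps)$. We can take $\phi=1$ at all remaining $w$.

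It follows that the conditional expectations are Cauchy in $L^1$. Their limit is that of $c_m\Psi_s^{a,\phi}$ as $\phi\nearrow1$ and $m\to\infty$, and it has the stated form.
\end{proof}

\begin{lemma}\label{le:comp}
There is an adapted random measure $D^a$ without atoms such that $\Lambda=x^{-p}c_{a,L}(\Delta)D^a$ has finite expected mass and
\[
\bE[\cN_v[s,t]\mid\cF_s]\to\bE[\Lambda[s,t]\mid\cF_s]\quad\text{in }L^1
\]
for all dyadic $s<t$ and all $x,L,\Delta$. The measure $\Lambda$ is non-decreasing in $a$.
\end{lemma}

\begin{proof}
Let $\Lambda^k$ spread the mass
\[
\lim_{v\to0}\bE[\cN_v[s,t]\mid\cF_s]=x^{-p}c_{a,L}(\Delta)\,\bE[\Psi_s^a-\Psi_t^a\mid\cF_s]
\]
uniformly over each dyadic interval $[s,t]$ of length $2^{-k}$. These measures are adapted, have the required product form, and are non-decreasing in $a$. So it suffices to show that the continuous processes $t\mapsto\Lambda^k[0,t]$ are Cauchy for the norm $\bE\sup_{[0,T]}|\cdot|$, for each $T$.

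Let $k<k'$. Let $\cN^\circ$ be the restriction of $\cN_v$ to $m$-good times at distance at least $v$ from the grid of mesh $2^{-k'}$. By Lemma \ref{le:good} and \eqref{eq:fixed}, the expected mass removed is at most $\eps_m+o(1)$ as $v\to0$, where $\eps_m\to0$. By Lemma \ref{le:key}(iii), for small $v$ and every point $s$ of this grid,
\[
\bE[\cN^\circ[s,s+2^{-k}]\mid\cF_s]\le\eps_{m,k},\qquad\text{where }\lim_{k\to\infty}\eps_{m,k}=0 .
\]
For a dyadic interval $B$ put $\lambda(B)=\bE[\cN^\circ(B)\mid\cF_{\min B}]$. If $B$ has length $2^{-k}$, let $Y(B)$ be the sum of $\lambda(B')$ over its dyadic subintervals of length $2^{-k'}$. The variables $Y(B)-\lambda(B)$ are martingale differences. Expanding the square and conditioning on the earlier term gives $\bE Y(B)^2\le2\eps_{m,k}\bE Y(B)$. Thus $\sum_B\bE Y(B)^2\lesssim\eps_{m,k}$. Doob's inequality controls the partial sums of $Y(B)-\lambda(B)$, and $\max_B(Y(B)+\lambda(B))$ controls the error inside the intervals. Letting $v\to0$, we obtain
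\[
\bE\sup_{t\le T}\big|\Lambda^k[0,t]-\Lambda^{k'}[0,t]\big|\le2\eps_m+C\sqrt{\eps_{m,k}} .
\]
Now let $k\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{The limit law}

\begin{theorem}\label{th:local}
There are an adapted random measure $D$ without atoms, with $0<D(I)<\infty$ for admissible $I$, and a constant $c(\Delta)\in[0,\infty[$ for each local statistic, with $c(\nabla^0)=1$, such that for $I_i,x_i,G$ as in Theorem \ref{th:main},
\[
\lim_{v\to0}\bE\Big[G\,1\Big\{\sup_{I_i}\Delta_v\le x_i\rho_v\text{ for all }i\Big\}\Big]=\bE\Big[G\exp\Big(-c(\Delta)\sum_ix_i^{-p}D(I_i)\Big)\Big].
\]
\end{theorem}

\begin{proof}
Assume first that the intervals have dyadic endpoints, and that $|G|\le1$. Let $\cN_v$ and $\Lambda$ be defined with level $x_i$ on $I_i$ and vanish elsewhere. Let $A_v$ be the event on the left side.

\textbf{Step 1.} We replace $1_{A_v}$ by a product. Fix $\eps>0$. By Lemma \ref{le:good}, choose $m_0$ so that for small $v$, with probability at least $1-\eps$, the times near $\bigcup I_i$ that are not $m_0$-good have $\cM_v$-mass at most $\eps$ (at level $\min x_i$). Let $a\ge m_0+1$, so that the weights in $\cN_v$ equal $1$ at $m_0$-good times. Then choose $m\ge m_0$ so that the times that are not $m$-good have expected $\cN_v$-mass at most $\eps$, for all $L$.

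Let $B_j=[t_j,t_{j+1}]$ be the dyadic intervals of length $2^{-k}$ in $[0,T]\supseteq\bigcup I_i$, with $T$ an integer and $k$ large. Let $\cN^\circ$ be the restriction of $\cN_v$ to $m$-good times at distance at least $v$ from all $t_j$, and let $n_j=1\wedge\cN^\circ(B_j)$. For small $v$, the variable $n_j$ is $\cF_{t_{j+1}}$-measurable.

On $A_v$ all $n_j$ vanish. Conversely, by the choice of $m_0$, \eqref{eq:fixed} and \eqref{eq:E0}, with probability at least $1-\eps-o(1)$ no exceedance lies within $2v$ of any $t_j$. Suppose that $B_j\subseteq I_i$ contains exceedances, and let $t^*$ be their supremum. Then $E_t^*$ holds for all $t\in{]t^*-v^2,t^*[}$, so $n_j\ge1-\eps$. Hence
\begin{equation}\label{eq:prod}
\limsup_{v\to0}\bE\Big|1_{A_v}-\prod_j(1-n_j)\Big|\le2\eps .
\end{equation}

\textbf{Step 2.} We show that the truncation at $1$ is harmless. If $E^*_t$ and $E^*_{t'}$ both hold, then $|t-t'|\notin[v^2,(L-1)v^2]$. So within $B_j$, every interval of length $(L-1)v^2$ has $\cN^\circ$-mass at most $1$. Since $(y-1)_+\le y(y-1)_+$, it follows that
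\[
\sum_j(\cN^\circ(B_j)-1)_+\le2\int\cG_v\big[t+\tfrac12(L-1)v^2,\,t+2^{-k}\big]\,\cG_v(dt).
\]
By Lemma \ref{le:key}(ii) and (iii), the expectation of this is at most $\eps$ for large $L$ and $k$. Together with \eqref{eq:fixed} and Lemma \ref{le:comp}, we get
\begin{equation}\label{eq:close}
\limsup_{v\to0}\sum_j\bE\big|\bE[\Lambda(B_j)-n_j\mid\cF_{t_j}]\big|\le2\eps .
\end{equation}

\textbf{Step 3.} Let $Y_t=\bE[Ge^{-\Lambda[t,T]}\mid\cF_t]$. This process is bounded by $1$. It is continuous, since $\Lambda$ is adapted and has no atoms, and the filtration is Brownian. We have $Y_{t_j}=\bE[e^{-\Lambda(B_j)}Y_{t_{j+1}}\mid\cF_{t_j}]$. Telescoping gives
\[
\Big|\bE\Big[G\prod_j(1-n_j)\Big]-\bE[Ge^{-\Lambda[0,T]}]\Big|
\le\sum_j\bE\Big|\bE\big[(1-e^{-\Lambda(B_j)}-n_j)Y_{t_{j+1}}\mid\cF_{t_j}\big]\Big| .
\]
Replace $Y_{t_{j+1}}$ by $Y_{t_j}$, and $1-e^{-\Lambda(B_j)}$ by $\Lambda(B_j)$. The total error is at most
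\[
\bE\Big[\max_j|Y_{t_{j+1}}-Y_{t_j}|\,\big(\Lambda[0,T]+\cG_v(\bR_+)\big)\Big]+\bE\Big[\Lambda[0,T]\,\Big(1\wedge\max_j\Lambda(B_j)\Big)\Big].
\]
By \eqref{eq:L2} this tends to $0$ as $k\to\infty$, uniformly in small $v$. What remains is bounded by \eqref{eq:close}. With \eqref{eq:prod} we conclude that, for $a\ge m_0+1$ and $L$ large depending on $a$ and $\eps$,
\[
\limsup_{v\to0}\big|\bE[G1_{A_v}]-\bE[Ge^{-\Lambda[0,T]}]\big|\le4\eps .
\]

\textbf{Step 4.} Put $c_a(\Delta)=\lim_{L\to\infty}c_{a,L}(\Delta)$. By Lemma \ref{le:comp}, the measures $c_a(\Delta)D^a$ increase with $a$ to an adapted measure $D^\Delta$ without atoms. Step 3 gives
\[
\bE[G1_{A_v}]\to\bE\Big[G\exp\Big(-\sum_ix_i^{-p}D^\Delta(I_i)\Big)\Big].
\]
Take one interval and $G=1$. Letting $x\to\infty$, Proposition \ref{pr:tail} shows that $D^\Delta(I)<\infty$ almost surely. Letting $x\to0$, Corollary \ref{co:lower} shows that $D:=D^{\nabla^0}$ has $D(I)>0$ almost surely. The deterministic ratios $c_a(\Delta)/c_a(\nabla^0)$ therefore converge to a finite constant $c(\Delta)$, and $D^\Delta=c(\Delta)D$ on admissible intervals. General endpoints follow by monotonicity, because $D$ has no atoms.
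\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $K\ge1$ and $v=\sqrt{\delta/K}$, so that $\rho_{\sqrt\delta}/\rho_v\to K^\alpha$. Let $I^-$ be $I$ with a short final piece removed, and put $\eps_v=2\sup_{t\in I}|\gamma(t)-z_t|$. For small $\delta$,
\[
\sup_{I^-}\Delta^K_v-\eps_v\le\omega(\delta;I)\le\sup_I\Delta^K_v+\eps_v .
\]
By Proposition \ref{pr:tail}, $\eps_v/\rho_{\sqrt\delta}\to0$ in probability as $\delta\to0$ and then $K\to\infty$. Choose $K\to\infty$ along a sequence for which $K^{-p\alpha}c(\Delta^K)$ converges to some $c_*\in[0,\infty]$. Theorem \ref{th:local} and the absence of atoms give, for $G\ge0$ and hence for all bounded $G$,
\[
\lim_{\delta\to0}\bE\big[G\,1\{\omega(\delta;I_i)\le x_i\rho_{\sqrt\delta}\text{ for all }i\}\big]=\bE\Big[G\exp\Big(-c_*\sum_ix_i^{-p}D(I_i)\Big)\Big].
\]
Proposition \ref{pr:tail} excludes $c_*=\infty$, and Corollary \ref{co:lower} excludes $c_*=0$. Since $\rho_{\sqrt\delta}/\varphi(\delta)$ converges to a positive constant, the theorem follows after multiplying $D$ by a constant.
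\end{proof}

\section{Regularity of the uniformising maps}\label{se:map}

The last sentence of Theorem \ref{th:map} is Theorem \ref{th:local} for $\nabla^0$. For the rest we show that the largest derivatives occur near the tip.

\begin{lemma}\label{le:tip}
Let $\kappa>8$ and $x,T>0$. Then
\[
\lim_{K\to\infty}\limsup_{v\to0}\bP\big(v|\hat f_t'(y+iv)|>x\rho_v\text{ for some }t\le T,\ |y|>Kv\big)=0 .
\]
\end{lemma}

\begin{proof}
Suppose that $t$ and $w=y+iv$ are as in the event, and let $z=\hat f_t(w)$. We have $\rho_v/v\to\infty$, while $g_t'$ is close to $1$ far from $\gamma[0,T]$. So for small $v$ the point $z$ lies in a bounded random set that does not depend on $v$ or $K$. Outside an event of arbitrarily small probability, the trace covers this set by a deterministic time $T'$.

Moving $z$ slightly, we may assume that it has rational coordinates, with $\Im w\asymp v$ and $S(w)\le2/K$. For fixed $z$, the angle of $g_s(z)-\xi(s)$ is a time change of a radial Bessel process of positive index, run for infinite time (see \cite[Section 2.3]{Yuan}). This process is recurrent. So for large $K$ there is a first time $t'\in{]t,T']}$ at which $w'=g_{t'}(z)-\xi(t')$ has $S(w')^2=\alpha/2$. Choose an integer $j\ge0$ with $\Im w'\asymp v_j:=ve^{-j}$. By \eqref{eq:drift}, $|f_{t,t'}'(w')|\gtrsim e^{(\alpha+b)j}=e^{(1-\alpha)j}$. The chain rule and distortion give
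\[
\nabla^0_{v_j}(t')\gtrsim e^{-\alpha j}x\rho_v\ge xe^{\alpha j}\rho_{v_j}.
\]
Summing the bound of Proposition \ref{pr:tail} over $j$, we may assume $j\le j_0$, with $j_0$ independent of $v$ and $K$.

Now work with $\nabla^0$ at the scale $v_j$ and a fixed level $cx$, so that $t'$ is an exceedance. By \eqref{eq:E0} we may assume $t'\ge v_j^2$. By Lemma \ref{le:key}(ii) and independence, the $m$-good times $s$ with $\Theta_s>m'$ have expected $\cG_{v_j}$-mass at most $C_m\bP(\Theta_0>m')$. By Lemma \ref{le:good} we may thus assume that some $s\in[t'-v_j^2,t']$ is $m$-good and has $\Theta_s\le m'$. Here $m$ and $m'$ do not depend on $v$ or $K$.

By \eqref{eq:apriori}, the trajectory $\Gamma_{s,t'}(w')$ stays at bounded hyperbolic distance from $iv_j$. If $t\ge s$, this bounds $S(w)$ from below. If $t<s$, then $w=f_{t,t'}(w')$ is at bounded distance from $f_{t,s}(iv_j)$. The latter point lies on an $m$-regular trajectory and has $\ell\le j_0+O(1)$. So it has bounded $u$ and hence bounded $R$. In both cases $S(w)$ is bounded below independently of $K$, which is impossible for large $K$.
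\end{proof}

\begin{proof}[Proof of Theorem \ref{th:map}]
The constants $c(\nabla^K)$ of Theorem \ref{th:local} increase to a limit $c_\infty\in[1,\infty]$. With $D$ normalised as in that theorem, Lemma \ref{le:tip} gives
\[
\bP\Big(\sup_{t\in I}\sup_{\Im w=v}v|\hat f_t'(w)|\le x\rho_v\Big)\to\bE\exp\big(-c_\infty x^{-p}D(I)\big).
\]
Lemma \ref{le:tip} with $x=1$, together with Proposition \ref{pr:tail} for a fixed large $K$, shows that the supremum divided by $\rho_v$ is tight. Hence $c_\infty<\infty$. Finally, $\rho_v/v$ is asymptotic to a constant times $v^{2\alpha-1}(\log1/v)^{-3\beta/2}$.
\end{proof}

\end{document}
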